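\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\P{\mathbb P}
\def\C{\mathbb C}
\def\Oct{\mathbb O}
\def\GR{\operatorname{GR}}
\def\SR{\operatorname{SR}}
\def\rk{\operatorname{rk}}
\def\codim{\operatorname{codim}}
\def\Ker{\operatorname{Ker}}
\def\tr{\operatorname{tr}}
\def\adj{\operatorname{adj}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A classification of tensors of geometric rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex trilinear form has geometric rank at most four if and only
if it defines a space of matrices of rank at most four, or has slice
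rank at most four, or is obtained from the multiplication of
$2\times2$ matrices by adding one slice. We also show that for
$g\le7$ the largest slice rank of a form of geometric rank $g$ is
$\lfloor8g/5\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$, $B$, $C$ be finite-dimensional complex vector spaces, and let
$T:A\times B\times C\to\C$ be a trilinear form, or {\it tensor}, with
{\it factors} $A$, $B$, $C$. The {\it geometric rank} of $T$,
introduced by Kopparty, Moshkovitz and Zuiddam (\cite{KMZ}), is
$$
\GR(T)=\codim\{(a,b)\in A\times B\mid T(a,b,\cdot)=0\}.
$$
The {\it slice rank} $\SR(T)$ is the least value of
$\codim A'+\codim B'+\codim C'$ over all triples of linear subspaces
such that $T$ vanishes on $A'\times B'\times C'$. Neither invariant
depends on the order of the factors, and $\GR(T)\le\SR(T)$.

A vector $v$ in one of the factors defines a bilinear form on the
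other two, whose rank we denote by $\rk v$. For an irreducible
subvariety $X$ of a factor we put $\rk X=\max_{v\in X}\rk v$. The
tensor is {\it concise} if all nonzero vectors have positive rank.
Factoring out the vectors of rank zero makes any tensor concise
without changing $\GR$ or $\SR$. We call two tensors {\it equivalent}
if the resulting concise tensors are isomorphic up to a permutation of
the factors.

There are two evident reasons for a tensor to have geometric rank at
most $g$: either $\SR(T)\le g$, or one of the factors has rank at most
$g$. Geng and Landsberg (\cite{GL}) began the classification of
tensors of small geometric rank by showing that for $g\le2$ there are
no other reasons. Geng (\cite{G}) proved that for $g=3$ there is
exactly one further tensor, viz. the form $M_2(a,b,c)=\tr(abc)$ on
$2\times2$ matrices. Thus in these cases the problem reduces to the
classical one of describing spaces of matrices of bounded rank
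(\cite{A}, \cite{EH}). The next case was left open in \cite{G}.

\begin{question}
Which tensors have geometric rank at most four?
\end{question}

We give the following answer.

\begin{main}
One has $\GR(T)\le4$ if and only if at least one of the following
conditions holds{\rm:}
\begin{itemize}
\item[a)] $\min\{\rk A,\rk B,\rk C\}\le4${\rm;}
\item[b)] $\SR(T)\le4${\rm;}
\item[c)] the restriction of $T$ to a hyperplane in one of the factors
is equivalent to $M_2$.
\end{itemize}
\end{main}

For the spaces of matrices occurring in~a) we refer to Huang and
Landsberg (\cite{HL}), who classified the basic spaces of bounded rank
four. The essential case of the Main Theorem is that of {\it
primitive} tensors, i.e. those whose geometric rank does not drop on
any hyperplane. The closest earlier result is a bound on their size:
by \cite{G}, in a concise primitive tensor of geometric rank four
either two factors have dimension at most $6$ or all three have
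dimension at most $8$. We show that every such tensor satisfies~a).

Our methods also apply to the comparison of the two ranks. Cohen and
Moshkovitz (\cite{CM}; cf. also \cite{AKZ}) proved that
$\SR(T)\le2\GR(T)$. We find the exact bound for tensors of small
geometric rank. Denote by $\Oct$ the structure tensor of the complex
octonions, which appears among the examples of degenerate geometric
rank in \cite[Example~16]{DPW}.

\begin{theorem}\label{t.slice}
For $g\le7$, the largest slice rank of a tensor of geometric rank $g$
is $\lfloor8g/5\rfloor$. If $\GR(T)=5$ and $\SR(T)=8$, then $T$ is
equivalent to $\Oct$.
\end{theorem}

We do not know whether the inequality $\SR(T)\le\frac85\GR(T)$ holds
for $\GR(T)\ge8$, so Theorem~\ref{t.slice} does not determine the best
constant in the bound of \cite{CM}.

Both proofs have two steps. In Section~\ref{s.2} we observe that the
subvarieties computing the geometric rank are swept out by large
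linear subspaces, which reduces matters to hypersurfaces. In
Section~\ref{s.3} we study matrices of linear forms whose rank drops
along a quadric. Common factors of minors were already exploited in
\cite{GL} and \cite{G}. The new point is
Proposition~\ref{p.complete}, which completes the relevant matrix to a
matrix factorization of the quadric, so that Clifford algebras can be
used. The paper ends with examples showing that each of the
cases~a)--c) is needed.

\section{Extremal subvarieties}\label{s.2}

Put $g=\GR(T)$. For $a\in A$, let $K_B(a)=\{b\in B\mid
T(a,b,\cdot)=0\}$; this is a subspace of codimension $\rk a$. The
subspaces $K_A(b)$, $K_C(a)$ are defined similarly. Stratifying $A$ by
rank, one gets
\begin{equation}\label{e.gr}
g=\min_X\,(\codim X+\rk X),
\end{equation}
where $X$ runs through the irreducible closed subvarieties of $A$. The
same formula holds for $B$ and $C$ (\cite[Section~3]{KMZ}).

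\begin{definition}
An irreducible closed subvariety $X$ of a factor is called {\it
extremal} if $\codim X+\rk X=g$. A nonzero tensor is called {\it
primitive} if every extremal subvariety spans the factor in which it
lies.
\end{definition}

By \eqref{e.gr}, extremal subvarieties are cones. Furthermore, the
restriction of $T$ to a hyperplane $H$ has geometric rank at least
$g-1$, with equality if and only if $H$ contains an extremal
subvariety. Thus our notion of primitivity is that of
\cite[Sections~1.5 and~2]{G}. We will use the following result.

\begin{theorem}[\cite{GL}, \cite{G}]\label{t.G}
There are no primitive tensors of geometric rank one. A primitive
tensor of geometric rank two is equivalent to the determinant
$D:\C^3\times\C^3\times\C^3\to\C$. A primitive tensor of geometric
rank three is equivalent either to $M_2$ or to a space of
skew-symmetric $4\times4$ matrices.
\end{theorem}

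For an irreducible subvariety $X\subset A$, let $X^\circ$ be the open
subset of points of rank $\rk X$, and let $Z_X\subset A\times B$ be
the closure of the vector bundle $\{(a,b)\mid a\in X^\circ,\ b\in
K_B(a)\}$. Then $Z_X$ is irreducible of codimension $\codim X+\rk X$.
For $Y\subset B$ we define $Y^\circ$ and $Z_Y$ in the same way.

\begin{lemma}\label{l.ass}
Let $X\subset A$ be extremal, and let $Y$ be the closure of the
projection of $Z_X$ to $B$. Then $Y$ is extremal and $Z_X=Z_Y$. For
$b\in Y^\circ$, the linear subspace $K_A(b)$ is contained in $X$ and
has codimension
$$
\mu=g-\codim X-\codim Y
$$
in $X$. In particular, $\mu\ge0$, and if $\mu=0$, then $X$ is linear.
\end{lemma}

\begin{proof}
A general point of $Z_X$ projects to $Y^\circ$, hence $Z_X\subset
Z_Y$ and $\codim Y+\rk Y\le g$. By \eqref{e.gr} equality holds, and so
$Z_X=Z_Y$. Therefore $K_A(b)\subset X$ for $b\in Y^\circ$, and its
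codimension in $X$ is $\rk Y-\codim X=\mu$.
\end{proof}

We say that $Y$ is {\it associated} with $X$.

\begin{lemma}\label{l.two}
\hfill
\begin{itemize}
\item[(i)] {\rm(\cite[Proposition~3.4]{CM})} For any irreducible
subvariety $X$ of a factor, $\SR(T)\le\codim X+2\rk X$.
\item[(ii)] For general $a_1,a_2\in A$, one has
$\SR(T)\le\codim\bigl(K_B(a_1)\cap K_B(a_2)\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $X\subset A$, and let $a$ be a smooth point of $X^\circ$. By
the standard description of tangent spaces to determinantal varieties,
$T$ vanishes on the product of the tangent space to $X$ at $a$ with
$K_B(a)\times K_C(a)$.

(ii) Denote the codimension in question by $p$. The triples
$(a_1,a_2,b)$, where $(a_1,a_2)$ is general and $b\in K_B(a_1)\cap
K_B(a_2)$, form an irreducible variety $V$ of codimension $p$ in
$A\times A\times B$. Let $Y$ be the closure of its projection to $B$.
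A general point of $V$ satisfies the conditions $b\in Y^\circ$ and
$a_1,a_2\in K_A(b)$, which define a variety of codimension $\codim
Y+2\rk Y$. Hence $\codim Y+2\rk Y\le p$, and it remains to apply~(i).
\end{proof}

\begin{proposition}\label{p.pencil}
Put $\rho=\rk A$.
\begin{itemize}
\item[(i)] $\SR(T)\le\frac32\rho$.
\item[(ii)] Let $X\subset A$ be the hypersurface defined by an
irreducible form of degree $\delta$, and put $r=\rk X$, $d=\rho-r$.
Then $(\delta-1)d\le r$ and $2\SR(T)\le3r+(3-\delta)d$. If
$(\delta-1)d=r$ and $T$ is concise, then $\dim B=\dim C=\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the pencil of bilinear forms defined by general $a_1,a_2\in
A$. By Kronecker's theorem (\cite[Chapter~XII]{Ga}), it is a direct
sum of a zero block, a regular square pencil of some order $m$, $m_1$
blocks of sizes $(\epsilon+1)\times\epsilon$ and $m_2$ blocks of sizes
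$\epsilon\times(\epsilon+1)$ with various $\epsilon\ge1$. Each block
of the last two kinds has constant rank $\epsilon$ on $\P^1$. Hence
$m+m_1+m_2\le\rho$, and the common kernels of the pencil in $B$ and
$C$ have codimensions $\rho+m_1$ and $\rho+m_2$. Applying
Lemma~\ref{l.two}\,(ii) to $B$ and to $C$, we get
$$
2\SR(T)\le2\rho+m_1+m_2\le3\rho-m,
$$
which proves~(i).

In case~(ii) the rank of the pencil drops by at least $d$ at $\delta$
distinct points of $\P^1$, so that $\delta d\le m\le\rho$. This gives
both inequalities. If $\delta d=\rho$, then $m_1=m_2=0$, i.e. two
general elements of $A$ have the same kernels. These kernels then
consist of vectors of rank zero, and so they vanish if $T$ is concise.
\end{proof}

To deal with extremal subvarieties of higher codimension we use a
theorem of B.~Segre (\cite{S}; cf. also \cite{R}): an irreducible
projective variety of dimension $m\ge2$ containing a family of lines
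of dimension at least $2m-3$ is a linear space, a quadric hypersurface
in its linear span, or the union of a one-parameter family of linear
spaces of dimension $m-1$.

\begin{proposition}\label{p.codim}
Let $T$ be primitive, let $X\subset A$ be an extremal subvariety of
codimension at least two, and let $Y$ and $\mu$ be as in
Lemma~\ref{l.ass}. Then either $\SR(T)\le\frac32g$, or $\mu\ge2$ and
$\SR(T)\le g+\mu+\frac32(\mu-2)$.
\end{proposition}

\begin{proof}
Suppose that $X$ contains a linear subspace of codimension one in $X$.
Restricting $T$ to it and using Proposition~\ref{p.pencil}\,(i), we
get
$$
\SR(T)\le\codim X+1+\tfrac32\rk X\le\tfrac32g.
$$
So we may assume that there is no such subspace. Since $X$ spans $A$,
it is neither linear nor a quadric hypersurface in its span. Hence
$\mu\ge2$ by Lemma~\ref{l.ass}, and $m=\dim\P X\ge2$.

Fix a general point $a\in X$, so that $U=K_B(a)\cap Y^\circ$ is open
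and dense in $K_B(a)$. Consider the vector bundle
$I=\{(u,b)\mid b\in U,\ u\in K_A(b)\}$, and let $S\subset X$ be the
closure of its projection to $A$. For a general point $(u,b)\in I$,
let $\lambda$ be the codimension of $K_B(a)\cap K_B(u)$ in $K_B(a)$.
The fiber of $I$ over $u$ is open and dense in $K_B(a)\cap K_B(u)$,
whence
$$
\dim S=\dim K_A(b)+\lambda=\dim X-\mu+\lambda.
$$
The variety $S$ is swept out by linear subspaces containing $a$. If
$\lambda\ge\mu-1$, then the lines on $\P X$ through a general point
form a family of dimension at least $m-2$. Thus $\P X$ carries a
family of lines of dimension at least $2m-3$, contrary to Segre's
theorem. Therefore $\lambda\le\mu-2$.

Let $T'$ be the restriction of $T$ to $K_A(b)\times K_B(a)\times C$.
The first factor of $T'$ has rank $\lambda$, and so
$\SR(T')\le\frac32\lambda$. It remains to note that
$\SR(T)\le\rk Y+\rk X+\SR(T')$ and $\rk X+\rk Y=g+\mu$.
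\end{proof}

\section{Tensors degenerating along a quadric}\label{s.3}

From now on we also regard $T$ as a linear family of maps $B\to C^*$,
i.e. as a matrix of linear forms on $A$. We will repeatedly use the
following consequence of the Smith normal form over a discrete
valuation ring. If a square polynomial matrix $\varphi$ has corank at
least $d$ on the hypersurface defined by an irreducible polynomial
$f$, then $f^d$ divides $\det\varphi$ and $f^{d-1}$ divides the
adjugate matrix $\adj\varphi$.

\begin{definition}
A square matrix $\Phi$ of linear forms on $A$ is called a {\it
Clifford matrix} if $\Phi\Psi=q\cdot1$ for a square matrix of linear
forms $\Psi$ and an irreducible quadratic form $q$.
\end{definition}

The determinants of $\Phi$ and $\Psi$ are proportional to a power
$q^d$, so that the order of $\Phi$ is $2d$. Both matrices have corank
at most $d$ at a general point of the quadric $q=0$, and their product
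vanishes there. Hence this quadric has rank $d$. For example, $\Oct$
is given by a Clifford matrix of order $8$, because $x(\bar
xy)=q(x)y$, where $q$ is the norm form.

\begin{proposition}\label{p.complete}
Let $\varphi$ be a $5\times5$ matrix of linear forms on $A$ with
$\det\varphi\ne0$, and let $X\subset A$ be the hypersurface defined by
an irreducible form $q$ of degree at least two. Assume that
\begin{itemize}
\item[a)] $\varphi$ has rank at most three on $X${\rm;}
\item[b)] no nonzero linear form on $\C^5$ vanishes on
$\Ker\varphi(a)$ for general $a\in X$, and the same is true for
$\varphi^t$.
\end{itemize}
Then $\varphi$ is a submatrix of a Clifford matrix of order six.
\end{proposition}

\begin{proof}
By~a), $q^2$ divides $\det\varphi$. Hence $\deg q=2$ and
$\det\varphi=q^2\ell$, where $\ell$ is a linear form. Furthermore,
$\adj\varphi=q\psi$, where $\psi$ is a matrix of quadratic forms, and
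\begin{equation}\label{e.psi}
\varphi\psi=\psi\varphi=q\ell\cdot1.
\end{equation}
Since $\ell$ is a simple factor of $\det\varphi$, the matrix $\varphi$
has corank one at a general point of the hyperplane $H=\Ker\ell$.
Therefore $\psi_{|H}$ has rank one. The ring $\C[H]$ is factorial, and
so $\psi_{|H}=h\,uw$, where $h$ is a form, $u$ is a nonzero column of
forms, $w$ is a nonzero row of forms, and $\deg h+\deg u+\deg w=2$.
By \eqref{e.psi}, $\varphi u=0$ and $w\varphi=0$ on $H$.

If $w$ were constant, we would have $w\varphi=\ell\eta$ for a constant
row $\eta$, and $\eta\ne0$ since $\det\varphi\ne0$. Then $\eta$ would
vanish on $\Ker\varphi(a)$ for all $a\notin H$, contrary to~b). For
the same reason $u$ is not constant. Thus $\deg u=\deg w=1$, and we
may take $h=1$.

Extending the entries of $u$ and $w$ to linear forms on $A$, we can
write
$$
\psi=uw+\ell\psi_1,\qquad\varphi u=\ell u',\qquad w\varphi=\ell w',
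$$
where $\psi_1$, $u'$ and $w'$ have linear entries. Dividing the
identities $\varphi\psi=q\ell\cdot1$ and $w\varphi\psi=q\ell w$ by
$\ell$, we obtain
$$
u'w+\varphi\psi_1=q\cdot1,\qquad(w'u-q)\,w+\ell\,w'\psi_1=0.
$$
Since $w_{|H}\ne0$, the second identity shows that $w'u-q=\ell\ell'$
for a linear form $\ell'$, and hence that $\ell'w+w'\psi_1=0$. Taken
together, these relations mean that
$$
\begin{pmatrix}\varphi&u'\\ w'&\ell'\end{pmatrix}
\begin{pmatrix}\psi_1&u\\ w&-\ell\end{pmatrix}=q\cdot1.\qedhere
$$
\end{proof}

The relation between Clifford matrices and Clifford algebras is
classical (cf. \cite{BEH}). We need it for degenerate forms $q$, and
so we spell out the normal form.

\begin{lemma}\label{l.normal}
Let $\Phi$ be a Clifford matrix of order $2d$, let $n\ge3$ be the rank
of $q$, and put $k=\lfloor\frac{n-1}2\rfloor$. Then $2^k$ divides
$2d$. There are an orthogonal decomposition $A=A_1\oplus A_2$ with
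$\dim A_1=2k+1$ and identifications of $B$ and $C^*$ with
$\C^{2^k}\otimes W$ such that
$$
\Phi(a_1+a_2)=\Phi_1(a_1)\otimes1+\sigma\otimes\nu(a_2),\qquad
\nu(a_2)^2=\theta(a_2)^2\cdot1.
$$
Here $\Phi_1$ and $\sigma$ depend only on $k$, $\nu$ is a linear
family of endomorphisms of $W$, and $\theta$ is a {\rm(}possibly
zero{\rm)} linear form on $A_2$ whose kernel is the radical of $q$.
For $k=1$ one can take
$\Phi_1=\left(\begin{smallmatrix}x&y\\z&x\end{smallmatrix}\right)$ and
$\sigma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
Choose $e\in A$ with $q(e)=1$, and identify $B$ with $C^*$ so that
$\Phi(e)=\Psi(e)=1$. Polarizing the identity $\Phi\Psi=q\cdot1$, we
see that $\Psi(a)=-\Phi(a)$ and $\Phi(a)^2=-q(a)\cdot1$ for $a\in
e^\perp$. Let $A_0\subset e^\perp$ be a nondegenerate subspace of
dimension $2k$, and put $A_1=\C e\oplus A_0$, $A_2=A_1^\perp$. The
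Clifford algebra of $(A_0,-q)$ is the algebra of matrices of order
$2^k$, whence $B=\C^{2^k}\otimes W$. This algebra contains an
involution $\sigma$ anticommuting with $A_0$. For $a\in A_2$, the
operator $(\sigma\otimes1)\Phi(a)$ commutes with $\Phi(A_0)$, and so
it has the form $1\otimes\nu(a)$. Finally, $q_{|A_2}$ has rank at most
one, i.e. $-q_{|A_2}=\theta^2$.
\end{proof}

\begin{proposition}\label{p.Cl}
Let $T$ be given by a Clifford matrix $\Phi$ of order $2d$.
\begin{itemize}
\item[(i)] If $d=3$, then $\rk B\le4$ or $\rk C\le4$.
\item[(ii)] If $d=4$, then $\SR(T)\le7$ or $T$ is equivalent to
$\Oct$.
\item[(iii)] If $d=5$, then $\SR(T)\le9$. If $d=6$, then
$\SR(T)\le11$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{l.normal} and put
$\mathcal N=\nu(\Ker\theta)$, $t=\dim\mathcal N$. Since
$\dim\Phi(A)\le n+t$, none of the numbers $\SR(T)$, $\rk B$, $\rk C$
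exceeds $n+t$. The elements of $\mathcal N$ have square zero and
anticommute with all elements of $\nu(A_2)$. If they all have rank at
most one, then they vanish on a common hyperplane or take values in a
common line, and so $t\le\dim W-1$. This is always the case if $\dim
W\le3$.

We will meet the situation where $k=1$ and
\begin{equation}\label{e.nu}
\nu=\begin{pmatrix}\theta\cdot1_i&P\\0&-\theta\cdot1_j\end{pmatrix}.
\end{equation}
Put $\alpha=\Phi_1+\theta\sigma$, so that
$\sigma(\Phi_1-\theta\sigma)\sigma=\adj\alpha$. After applying
$\sigma$ to the last $j$ copies of $\C^2$ in both $B$ and $C^*$, the
map $\Phi$ takes the form
\begin{equation}\label{e.tri}
(b,b')\mapsto\bigl(\alpha b+b'P^t,\ (\adj\alpha)\,b'\bigr),
\end{equation}
where $b$ and $b'$ are matrices of sizes $2\times i$ and $2\times j$.

(i) Here $k=1$, $n\le4$ and $\dim W=3$, and we may assume that $t>0$.
We claim that, possibly after transposing $\Phi$ (which interchanges
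$B$ and $C$ and transposes $\nu$), the matrix $\nu$ has the form
\eqref{e.nu} with $(i,j)=(2,1)$. If $\theta=0$, we may assume that
$\mathcal N$ vanishes on a plane in $W$. This plane contains the
images of the elements of $\mathcal N$, and the claim follows. If
$\theta(a)=1$ for some $a\in A_2$, then $\nu(a)$ is an involution
anticommuting with $\mathcal N\ne0$. Changing the signs of $\theta$
and $a$ if necessary, we may assume that
$\nu(a)=\operatorname{diag}(1,1,-1)$. The elements of $\mathcal N$
then have the form
$\left(\begin{smallmatrix}0&P\\P'&0\end{smallmatrix}\right)$, where
the column $P$ and the row $P'$ satisfy $PP'=0$. Hence one of $P$ and
$P'$ vanishes identically on $\mathcal N$, which proves the claim.

Now regard the six entries of $\alpha$ and $P$ as independent
variables, and fix $(b,b')$ with $b'\ne0$. For any row $\xi\in\C^2$,
the expression \eqref{e.tri} vanishes at $\alpha=b'\xi$, $P^t=-\xi b$.
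Hence its rank as a linear function of $(\alpha,P)$ is at most four,
and so $\rk B\le4$.

(ii) Suppose that $\SR(T)=8$, so that $n+t\ge8$. If $k=3$, then $\dim
W=1$, $t=0$, $n=8$ and $\nu=\pm\theta$. Up to equivalence there is
only one such tensor, and so $T$ is equivalent to $\Oct$. If $k=2$,
then $\dim W=2$ and $n+t\le7$, which is impossible.

Let $k=1$. Then $\dim W=4$ and $t\ge4$, so $\mathcal N$ contains an
element of rank two. In terms of $2\times2$ blocks we may take it to
be $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. By
anticommutation, all elements of $\nu(A_2)$ have the form
$\left(\begin{smallmatrix}R&P\\0&-R\end{smallmatrix}\right)$, and on
$\mathcal N$ we have $R^2=0$ and $RP=PR$. If $R$ does not vanish on
$\mathcal N$, then its values are multiples of a single nilpotent
matrix, with which all the matrices $P$ commute, whence $t\le3$.
Therefore $R=0$ on $\mathcal N$, the block $P$ is arbitrary, and
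$t=n=4$. Anticommutation with $\mathcal N$ now shows that $R$ is
scalar on $\nu(A_2)$. Thus, up to the sign of $\theta$, we have
\eqref{e.nu} with $i=j=2$.

Fix a line $L\subset\C^2$, and require that the columns of $\alpha$
and $b'$ lie in $L$. This imposes two linear conditions on $A$ and two
on $B$. Under these conditions $(\adj\alpha)b'=0$, and \eqref{e.tri}
takes values in the two-dimensional space $L\oplus L$. Hence
$\SR(T)\le6$, a contradiction.

(iii) If $n\le4$, then the quadric $q=0$ contains a linear subspace of
codimension two in $A$, and Proposition~\ref{p.pencil}\,(i) yields
$\SR(T)\le2+\lfloor\frac32d\rfloor$. If $n\ge5$, then $d=6$, $k=2$,
$\dim W=3$, and $\SR(T)\le n+t\le8$.
\end{proof}

We can now settle the primitive case of the Main Theorem.

\begin{theorem}\label{t.prim}
If $T$ is a primitive tensor of geometric rank four, then one of its
factors has rank four.
\end{theorem}

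\begin{proof}
By \eqref{e.gr}, each factor has rank at least four. Suppose that all
three have rank at least five. Then every extremal subvariety is a
proper subvariety spanning its factor, and so it is not linear. Take
associated subvarieties $X\subset A$ and $Y\subset B$. By
Lemma~\ref{l.ass}, $\codim X+\codim Y\le3$. Interchanging $A$ and $B$
if necessary, we may assume that $X$ is a hypersurface. Then $\rk X=3$
and $\deg X\ge2$.

Let $B'\subset B$ and $C'\subset C$ be general five-dimensional
subspaces, and let $\varphi$ be the matrix of the restriction $T'$ of
$T$ to $A\times B'\times C'$. By generality, each factor of $T'$ still
contains a vector of rank five. In particular, $\det\varphi\ne0$.
Condition~a) of Proposition~\ref{p.complete} is clear.

To verify~b), take five general points $(a_i,b_i)\in Z_X$. Since $Y$
spans $B$, the vectors $b_i$ are linearly independent, and for each
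$i$ the four vectors $b_j$, $j\ne i$, span the three-dimensional space
$B/K_B(a_i)$. Hence the conditions
$$
B'+K_B(a_i)=B\quad(1\le i\le5),\qquad
\sum_{i=1}^5\bigl(B'\cap K_B(a_i)\bigr)=B'
$$
hold when $B'$ is the span of $b_1,\dots,b_5$. Together they define an
open subset of the Grassmann variety, and so they hold for general
$B'$. The subspaces $B'\cap K_B(a)\subset\Ker\varphi(a)$ form a vector
bundle over an open subset of $X$ containing all the points $a_i$. A
linear form on $B'$ vanishing on its general fiber vanishes on all its
fibers, and therefore is zero. The same argument applies to $C'$.

Thus $T'$ is a restriction of a tensor given by a Clifford matrix of
order six. By Proposition~\ref{p.Cl}\,(i), one of the factors $B'$,
$C'$ of $T'$ has rank at most four, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Each of the conditions a)--c) implies that $\GR(T)\le4$; for~c) we use
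the equality $\GR(M_2)=3$.

Conversely, let $\GR(T)\le4$. As long as the tensor is neither zero
nor primitive, we can lower its geometric rank by one by passing to a
hyperplane in one of the factors. After $j\ge0$ such steps we reach a
tensor $T_0$ which is zero or primitive, and $g_0=\GR(T_0)$ satisfies
$g_0+j\le4$. If $T_0=0$, then b) holds.

Suppose that $T_0$ is primitive. If $T_0$ has a factor of rank $g_0$
which was not cut in this process, then the rank of this factor for
$T$ is at most $g_0+j$, and a) holds. For $g_0=4$ we have $j=0$, and
such a factor exists by Theorem~\ref{t.prim}. For $g_0\le3$ we apply
Theorem~\ref{t.G}. If $T_0$ is equivalent to $D$, then all three
factors have rank two and $j\le2$. If $T_0$ is equivalent to a space
of skew-symmetric $4\times4$ matrices, then two factors have rank
three and $j\le1$. In both cases the required factor exists. Finally,
if $T_0$ is equivalent to $M_2$, then c) holds for $j=1$ and b) holds
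for $j=0$.
\end{proof}

For the lower bounds in Theorem~\ref{t.slice} we use an elementary
form of the known fact that semistable tensors have full slice rank
(\cite{BCC}). Call a tensor on $\C^n\times\C^n\times\C^n$ {\it
balanced} if in each of the three directions its $n$ coordinate slices
are orthonormal for the standard Hermitian product of matrices.

\begin{lemma}\label{l.bal}
A balanced tensor on $\C^n\times\C^n\times\C^n$ has slice rank $n$.
\end{lemma}

\begin{proof}
Unitary changes of bases preserve the property of being balanced. In
suitable unitary bases all nonzero entries of $T$ lie in the union of
$\SR(T)$ coordinate slices. Hence $n=\|T\|^2\le\SR(T)$.
\end{proof}

Let $E$ denote the product of three scalars. For each of the tensors
$E$, $D$, $M_2$, $\Oct$, written in the standard bases, parallel
slices have disjoint supports and all slices have the same norm. Thus
these tensors become balanced after rescaling. A direct sum of
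balanced tensors is balanced.

\begin{proof}[Proof of Theorem~\ref{t.slice}]
We prove the upper bound and the characterization of $\Oct$ by
induction on $g$, the case $g=0$ being trivial. We may assume that $T$
is concise. If $T$ is not primitive, then
$\SR(T)\le1+\frac85(g-1)<\frac85g$. So let $T$ be primitive, and let
$X$ be an extremal subvariety of the smallest codimension among all
three factors, say $X\subset A$.

If $X=A$, then $\SR(T)\le\frac32g$ by Proposition~\ref{p.pencil}\,(i).

If $\codim X\ge2$, then $\mu\le g-4$. By Proposition~\ref{p.codim},
either $\SR(T)\le\frac32g$, or $g=6$ and $\SR(T)\le8$, or $g=7$ and
$\SR(T)\le11$.

Let $X$ be a hypersurface. We apply Proposition~\ref{p.pencil}\,(ii)
with $r=g-1$ and $\delta\ge2$. If $\delta\ge3$, then
$\SR(T)\le\frac32r$. If $\delta=2$ and $d<r$, then
$\SR(T)\le2r-1=2g-3<\frac85g$. In the remaining case $X$ is a quadric
$q=0$ and $d=r$. Then $T$ is given by a square matrix $\Phi$ of order
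$2r$ with $\det\Phi\ne0$ which has corank at least $r$ on $X$. Thus
$\det\Phi$ is proportional to $q^r$, and $q^{1-r}\adj\Phi$ is a matrix
of linear forms, so that $\Phi$ is a Clifford matrix. For $g\le4$ we
have $\SR(T)\le2r<\frac85g$. For $g=5,6,7$ the required assertions are
contained in Proposition~\ref{p.Cl}\,(ii) and~(iii).

To see that the bound is attained, consider for $g=1,\dots,7$ the
tensors
$$
E,\quad D,\quad D\oplus E,\quad D\oplus D,\quad\Oct,\quad
\Oct\oplus E,\quad\Oct\oplus D.
$$
By \eqref{e.gr}, $\GR(E)\le1$, $\GR(D)\le2$ and $\GR(\Oct)\le5$, and
so the $g$-th of these tensors has geometric rank at most $g$. By
Lemma~\ref{l.bal}, their slice ranks are $1,3,4,6,8,9,11$, i.e.
$\lfloor8g/5\rfloor$. The upper bound already proved shows that the
geometric rank cannot be less than $g$.
\end{proof}

Finally we check that no case of the Main Theorem is covered by the
other two. Note that if $T$ satisfies~c), then $\SR(T)\le5$ and two of
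the factors have rank at most five.

\begin{example}
\hfill
\begin{itemize}
\item[(i)] All three factors of $D\oplus D$ have rank four, and its
slice rank is six. Thus it satisfies~a), but neither~b) nor~c).
\item[(ii)] Let $Q$ be a bilinear form of rank six, regarded as a
tensor on $\C\times\C^6\times\C^6$. Take the direct sum of four copies
of $Q$ in which the one-dimensional factor occupies each of the three
positions at least once. It has slice rank at most four, and each of
its factors has rank at least six. Thus it satisfies~b), but
neither~a) nor~c).
\item[(iii)] The tensor $M_2\oplus E$ satisfies~c). All its factors
have rank five, and its slice rank is five by Lemma~\ref{l.bal}. Thus
it satisfies neither~a) nor~b).
\end{itemize}
\end{example}

\end{document}
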